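\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definit}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{\textsc{Remark}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\stA}{\mathcal A}
\newcommand{\stB}{\mathcal B}
\newcommand{\stD}{\mathcal D}
\newcommand{\stM}{\mathcal M}
\newcommand{\stX}{\mathcal X}
\newcommand{\stY}{\mathcal Y}
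\newcommand{\E}{\mathcal E}
\newcommand{\Sieg}{\mathfrak S}
\newcommand{\arr}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\begin{document}

\title{A Lefschetz hyperplane theorem for stacks of curves\\ and their Picard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\stM_g$ satisfies the Lefschetz hyperplane theorem in the same range as a projective manifold of dimension $g-2$, with no genericity assumption. In particular every nonzero effective divisor, however singular, has the homotopy and homology groups of $\stM_g$ in degrees at most $g-4$. The theorem extends to zero loci of positive vector bundles on stacks proper over $\stM_{g,r}$ or $\stA_g$. As applications we determine the integral Picard groups of normal complete intersections in $\stM_g$, of the stacks of uniform cyclic covers lying over them, and of the uniform cyclic covers of $\stM_g$ itself.
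\end{abstract}
\maketitle

\section*{Introduction}

Let $g\geq 3$ and let $\stM_g$ be the stack of smooth complex curves of genus $g$. Choose nonzero effective divisors $\stD_1,\dots,\stD_e$ on $\stM_g$ and call $\stY$ their intersection. The divisors may be reducible or singular, and they may approach the boundary in any way. In this paper we determine the homotopy groups of $\stY$ in low degrees. When $\stY$ is normal we also determine the integral Picard groups of $\stY$ and of the stacks of covers of the curves that it parametrizes.

Our starting point is \cite{PTT}, where Poma, Talpo and Tonini study the stack $\stB_{h,g,n}$ of uniform cyclic covers of degree $n$ from a curve of genus $h$ to a curve of genus $g$. They show that for $h\gg g$ its Picard group is generated by tautological classes. Results of the same kind are known for $\stM_g$ \cite{Harer,AC}, for the universal Jacobian \cite{MV} and, rationally, for Hurwitz stacks of large genus \cite{LL,Wen}. Each of them relies on the modular description of the stack in question. For a projective manifold, by contrast, there is a general principle: by the Lefschetz hyperplane theorem, every ample divisor inherits the low degree topology of the ambient space.

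The Lefschetz theorems for quasi-projective varieties, due to Goresky and MacPherson \cite{GM} and to Hamm and L\^e \cite{HammLe}, apply to a general hyperplane section, or to a neighborhood of a special one. Some restriction is necessary, since an ample divisor on an affine variety can be empty. The divisors of $\stM_g$ that arise in geometry, such as the theta-null, Brill--Noether and Petri divisors, are not general. Moreover the boundary of the Satake compactification has codimension two for all $g\geq 3$, so the usual argument with complete linear sections gives no range growing with $g$.

On the other hand, the work of Diaz \cite{Diaz} and Looijenga \cite{Loo} and the conjectures of Faber \cite{Faber} suggest that $\stM_g$ resembles a projective manifold of dimension $g-2$. One form of this resemblance, Poincar\'e duality for the tautological ring, was recently disproved by Pixton \cite{Pixton}. We show that it does hold for the Lefschetz theorem.

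Recall that a map is $k$-connected if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. We write $\lambda$ for the determinant of the Hodge bundle, and positivity of vector bundles is meant in the sense of Griffiths (see Notations).

\begin{thmx}\label{main}
Let $g\geq 3$ and let $\stY\subseteq\stM_g$ be the intersection of $e$ nonzero effective divisors or, more generally, the zero locus of any section of a positive vector bundle of rank $e$. Let $n\geq 2$, $d\in\N$ and $h=1+n(g-1)+n(n-1)d/2$.
\begin{enumerate}
\item\label{main homotopy} The inclusion $\stY\arr\stM_g$ is $(g-2-e)$-connected. Equivalently, the preimage of $\stY$ in Teichm\"uller space is $(g-3-e)$-connected. In particular, if $e\leq g-4$ then $\stY$ is connected and $\pi_1(\stY)$ is the mapping class group.
\item\label{main picard} If $e\leq g-5$ and $\stY$ is normal, then $\Pic\stY$ is freely generated by $\lambda$, the Picard group of the universal curve over $\stY$ is freely generated by $\lambda$ and the relative dualizing sheaf, and restriction is an isomorphism
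\[
\Pic\stB_{h,g,n}\simeq\Pic(\stB_{h,g,n}\times_{\stM_g}\stY)
\]
\item\label{main cyclic} Let $\stX\arr\stM_g$ be a uniform cyclic cover branched along a nonzero divisor. Then $\stX\arr \stM_g$ is an isomorphism on homotopy and homology groups in degrees at most $g-4$. If $g\geq 6$ and the divisor is reduced, then $\Pic\stX$ is freely generated by $\lambda$.
\item\label{main B} Assume $d>0$ and let $\mathcal Z\subseteq\stB_{h,g,n}$ be the zero locus of a section of a positive vector bundle of rank $e$. Then $\mathcal Z\arr\stB_{h,g,n}$ is $(g-1-e)$-connected. It is an isomorphism on Picard groups if $e\leq g-4$ and $\mathcal Z$ is normal.
\end{enumerate}
\end{thmx}

For instance, when $g\geq 10$ the range $i\leq g-4$ contains the stable range $i\leq(2g-2)/3$ of \cite{Wahl}. So the theorem of Madsen and Weiss \cite{MW} describes the cohomology of \emph{every} nonzero effective divisor of $\stM_g$ throughout that range. By (\ref{main picard}), for $nd>2g-2$ the generators and the relation found in \cite{PTT} also present the Picard group of $\stB_{h,g,n}\times_{\stM_g}\stY$.

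Theorem \ref{main} is deduced from the next statement. It applies equally to curves with a level or spin structure, to fiber powers of the universal curve, to curves of compact type and to Siegel modular varieties.

\begin{thmx}\label{general}
Let $g\geq 2$ and let $\stX$ be a stack with a proper morphism to one of
\[
\stA_g\ \ (q=g),\qquad \stM_g\ \ (q=2g-1),\qquad \stM_{g,r},\ r\geq 1\ \ (q=2g-2+r)
\]
Let $\stY\subseteq\stX$ be the zero locus of a section of a positive vector bundle of rank $e$, and assume that $\stX-\stY$ is smooth of pure dimension $m$. Then $\stY\arr\stX$ is $(m-q-e)$-connected.
\end{thmx}

The constant $2g-1$ in Theorem \ref{general} is optimal for every $g$. The range in Theorem \ref{main}, (\ref{main homotopy}) is optimal for $g\leq 5$, and for all $g$ if Looijenga's conjecture on affine covers holds (see \ref{sharpness}). We do not obtain a theorem of Barth type: nothing is claimed for a substack of small codimension which is not a zero locus as above. Nor do we say anything about the normalization of a non-normal divisor, or about positive characteristic.

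Let us outline the proof. Following Bott \cite{Bott} and Griffiths \cite{Griffiths}, we apply Morse theory to $\log\|s\|^2$, where $s$ is the section defining $\stY$. Since $\stM_g$ is not proper, we do so on large compact domains with corners, whose faces create new critical points. If the domain is given by $q$ inequalities $u_i\geq 0$ with $u_i$ plurisubharmonic, then the lower bound on the index drops by at most $q$. No information on $s$ near the boundary is needed.

Everything thus depends on making $q$ small. The boundary of $\overline{\stM}_g$ suggests $q=3g-3$, which gives nothing. We measure degenerations through the Jacobian instead. A lattice can degenerate along a sublattice of rank $1,\dots,g$, and a Jacobian can approach a product with $2,\dots,g$ factors. Each of these $2g-1$ possibilities is excluded by a single inequality. For the first $g$ we use the convexity argument behind the canonical filtration of Stuhler \cite{Stuhler} and Grayson \cite{Grayson}. The resulting property is a variant with corners of the pseudoconcavity that Andreotti and Grauert \cite{AG} and Borel \cite{Borel} established for arithmetic quotients.

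Section \ref{sec:prelim} contains the facts on Morse theory and Picard groups that we need. In Section \ref{sec:walls} we construct the inequalities. Section \ref{sec:homotopy} contains the proof of Theorem \ref{general} and some examples, and in Section \ref{sec:picard} we turn to uniform cyclic covers and complete the proof of Theorem \ref{main}.

\subsection*{Notations}
We work over $\C$. By a stack we mean a quotient $[V/G]$ of a quasi-projective scheme by a finite group. Its homotopy and cohomology groups are those of the Borel construction $V(\C)\times_G EG$. Zero loci are given the reduced structure.

We denote by $\stA_g$ the stack of principally polarized abelian varieties of dimension $g$ and by $\stM_{g,r}$ the stack of smooth genus $g$ curves with $r$ distinct ordered points. The symbols $A_g$, $M_g$ and $M_{g,r}$ denote their finite \'etale covers given by a symplectic level $3$ structure. These are smooth quasi-projective varieties.

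A \emph{positive metric} on a vector bundle over a scheme is a continuous Hermitian metric which, over the smooth locus, is smooth with Griffiths positive curvature. A vector bundle on a stack is \emph{positive} if it has a positive metric on some finite \'etale cover by a scheme. Ample invertible sheaves and their direct sums are positive.

A \emph{uniform cyclic cover} of degree $n$ is the cover $t^n=s$ inside the total space of an invertible sheaf $\mathcal L$, where $s$ is a section of $\mathcal L^n$. Its branch divisor is the divisor of $s$.

We abbreviate plurisubharmonic to \emph{psh}. The \emph{index} of a real quadratic form is the largest dimension of a subspace on which it is negative definite.

\section{Preliminaries}\label{sec:prelim}

The material of this section is standard. We record it in the form in which it will be applied.

\begin{remark}\label{base change}
A map is $k$-connected if and only if its homotopy fibers are $(k-1)$-connected. This property is therefore preserved by pull-back along a topological fiber bundle, and it can be checked after pull-back along a surjective one, such as a finite \'etale cover. A $k$-connected map is an isomorphism on homology and cohomology in degrees less than $k$, with any local coefficients.
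\end{remark}

\begin{lemma}\label{index}
Let $\Lambda$ be a smooth real function on a complex manifold and $x$ a critical point at which the Levi form of $\Lambda$ has at least $p$ negative eigenvalues. Then the restriction of the Hessian of $\Lambda$ at $x$ to a subspace of real codimension $j$ has index at least $p-j$.
\end{lemma}
\begin{proof}
Let $B$ be the Hessian, as a quadratic form, and $T$ a complex subspace of dimension $p$ on which the Levi form is negative definite. Then $B(v)+B(iv)<0$ for $0\neq v\in T$. If $B\geq 0$ on a real subspace $W\subseteq T$, it follows that $W\cap iW=0$, so $\dim_\R W\leq p$. Hence $B$ has index at least $p$. Passing to a subspace of codimension $j$ lowers the index by at most $j$.
\end{proof}

\begin{lemma}\label{levi}
Let $s$ be a nowhere vanishing holomorphic section of a vector bundle of rank $e$, with a positive metric, on a manifold of dimension $m$. The Levi form of $\log\|s\|^2$ has at least $m-e+1$ negative eigenvalues at every point.
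\end{lemma}
\begin{proof}
If $\nabla$ is the Chern connection and $\Theta$ its curvature, the value of the Levi form on a tangent vector $v$ is
\[
\frac{\|\nabla_vs\|^2\|s\|^2-|\langle\nabla_vs,s\rangle|^2}{\|s\|^4}-\frac{\langle\Theta(v,\bar v)s,s\rangle}{\|s\|^2}
\]
The first term vanishes on the complex subspace where $\nabla_vs\in\C s$, which has codimension at most $e-1$.
\end{proof}

\begin{definit}
A closed subset $N$ of a smooth manifold is a \emph{domain with corners} if, around each $x\in N$, it is defined by inequalities $v_1\geq0,\dots,v_j\geq0$, where the $v_i$ are smooth, vanish at $x$ and have independent differentials. The \emph{face} through $x$ is $v_1=\dots=v_j=0$.

The point $x$ is \emph{critical} for a smooth function $f$ if $df(x)=\sum\mu_i\,dv_i(x)$ for some $\mu_i\in\R$. Its index is that of the Hessian of the restriction of $f$ to the face. It is \emph{nondegenerate} if this Hessian is nondegenerate and all $\mu_i$ are nonzero. It is \emph{essential} if all $\mu_i$ are positive, which is automatic for $j=0$.
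\end{definit}

\begin{prop}\label{morse}
Let $N$ be a domain with corners, $f$ a smooth function such that $N\cap\{f\geq b\}$ is compact for all $b\in\R$, and $a\in\R$. There are compactly supported perturbations $f'$ of $f$, arbitrarily small in the $C^2$ topology, all of whose critical points in $N\cap\{f'\geq a\}$ are nondegenerate and have value greater than $a$.

For such an $f'$ the space $N$ is homotopy equivalent, relative to $N\cap\{f'\leq a\}$, to a space obtained from $N\cap\{f'\leq a\}$ by attaching one cell for each essential critical point of value greater than $a$. The dimension of the cell is the index of the point.
\end{prop}

This is Morse theory on manifolds with corners, for which we refer to \cite[Chapters 3 and 7]{JJT}. It is also a special case of \cite[Part I]{GM}: the normal slice to a face is an orthant, and the normal Morse datum is homotopically trivial unless the function has its minimum at the vertex.

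\begin{prop}\label{picard lemma}
Let $f\colon\stY\arr\stX$ be a finite morphism of stacks, with $\stX$ smooth and $\stY$ normal. If $f$ is an isomorphism on $\Hl^i(-,\Z)$ for $i\leq2$, then $f^*\colon\Pic\stX\arr\Pic\stY$ is an isomorphism.
\end{prop}
\begin{proof}
Write $\stX=[V/G]$ and $\stY=[V'/G]$ with $V'=\stY\times_\stX V$. Choose a representation of $G$ with an invariant open subset $U$ on which $G$ acts freely and whose complement has codimension at least two. Replacing $\stX$ and $\stY$ by $(V\times U)/G$ and $(V'\times U)/G$ changes neither $\Pic\stX$ nor the cohomology in degrees at most $2$. Moreover $\Pic\stY$ injects into $\Pic((V'\times U)/G)$, because the units of $V'\times U$ come from $V'$. So we can assume that $\stX=X$ and $\stY=Y$ are quasi-projective varieties.

For a quasi-projective variety $V$, Deligne--Beilinson cohomology fits into a functorial exact sequence
\[
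0\arr J(V)=\frac{\Hl^1(V,\C)}{F^1+\Hl^1(V,\Z(1))}\arr\Hl^2_{\mathcal D}(V,\Z(1))\arr\Hl^2(V,\Z(1))\arr\Hl^2(V,\C)/F^1
\]
and there is a functorial Chern class $c_V\colon\Pic V\arr\Hl^2_{\mathcal D}(V,\Z(1))$ (see \cite{EV}). Let $P(V)\subseteq \Hl^2_{\mathcal D}(V,\Z(1))$ be the subgroup of classes whose image in rational cohomology lies in $W_2\Hl^2(V,\Q)$. Every invertible sheaf is a difference of pull-backs from projective spaces, so $c_V$ takes values in $P(V)$.

We claim that $c_V\colon\Pic V\arr P(V)$ is bijective if $V$ is smooth. Let $\overline V$ be a smooth projective compactification with normal crossing boundary, so that $\Hl^2_{\mathcal D}(\overline V,\Z(1))=\Pic\overline V$. The kernel of the restriction to $\Hl^2_{\mathcal D}(V,\Z(1))$ is generated by the boundary components, hence $c_V$ is injective. Its image contains $J(V)$, since $\Hl^1(V,\C)/F^1=\Hl^1(\overline V,\mathcal O)$ and therefore $\Pic^0\overline V\arr J(V)$ is onto. A Hodge class in $W_2\Hl^2(V,\Q)$ lifts to a Hodge class on $\overline V$, so it has a multiple which is the class of a divisor. Finally the cokernel of $\Pic V\arr\Hl^2(V,\Z(1))$ is torsion free by the Kummer sequence. The claim follows.

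If $V$ is normal then $\Pic V$ injects into the Picard group of a resolution, so $c_V$ is injective. By hypothesis $f$ induces isomorphisms of mixed Hodge structures on $\Hl^1$ and $\Hl^2$, and thus $P(X)\simeq P(Y)$. The composition $\Pic X\arr\Pic Y\arr P(Y)$ is then bijective and its second map is injective. Hence its first map is bijective.
\end{proof}

\section{Moduli spaces and their walls.}\label{sec:walls}

Throughout this section $g\geq2$ is fixed.

\begin{definit}\label{walls}
A complex manifold $M$ \emph{has $q$ walls} if for every compact set $C\subseteq M$ there are continuous functions $u_1,\dots,u_q\colon M\arr\R$ such that:
\begin{enumerate}[(a)]
\item the set $K=\{u_1\geq0,\dots,u_q\geq0\}$ is compact;
\item each $u_i$ is greater than $1$ on $C$;
\item each $u_i$ is smooth and psh in a neighborhood of $K\cap\{u_i\leq1\}$.
\end{enumerate}
\end{definit}

Our goal here is to count the walls of the moduli spaces appearing in Theorem \ref{general}.

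\begin{theorem}\label{count}
The manifold $A_g$ has $g$ walls, $M_g$ has $2g-1$ walls and, for $r\geq1$, $M_{g,r}$ has $2g-2+r$ walls.
\end{theorem}

\begin{remark}\label{proper}
If $M$ has $q$ walls and $M'\arr M$ is a proper holomorphic map of manifolds, then $M'$ has $q$ walls, obtained by pull-back.
\end{remark}

\begin{lemma}\label{removal}
Assume that $M$ has $q$ walls. Let $\varphi\colon M\arr[0,\infty)$ be a continuous function which is smooth and psh in an open neighborhood $U$ of $P=\varphi^{-1}(0)$. Then $M-P$ has $q+1$ walls.
\end{lemma}
\begin{proof}
Given a compact set $C\subseteq M-P$, choose $u_1,\dots,u_q$ and $K$ on $M$ as in \ref{walls}. By compactness of $C$ and $K$ there is $\varepsilon>0$ such that $\varphi>2\varepsilon$ on $C$ and $K\cap\{\varphi\leq2\varepsilon\}\subseteq U$. Set $u_{q+1}=\varphi/\varepsilon-1$. The set where all $q+1$ functions are non negative is $K\cap\{\varphi\geq\varepsilon\}$, a compact subset of $M-P$. Conditions (b) and (c) hold by the choice of $\varepsilon$.
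\end{proof}

\subsection{Abelian varieties.}
Let $H=\Z^{2g}$ with its unimodular alternating form $Q$. We view the Siegel space $\Sieg$ as the set of $J\in\Sp(H_\R)$ such that $J^2=-1$ and $\langle x,y\rangle_J=Q(x,Jy)$ is positive definite. Then $A_g$ is the quotient of $\Sieg$ by the free action of a subgroup of finite index of $\Sp(H)$. Each $J$ induces norms $\|-\|_J$ on $\bigwedge^kH_\R$ and on $\End(H_\R)=H_\R\otimes H_\R^\vee$.

\begin{lemma}\label{convex}
Let $t$ be a nonzero element of $\bigwedge^kH_\R$ or $\End(H_\R)$. The functions $\log\|t\|_J$ and $\|t\|_J^2$ are smooth and psh on $\Sieg$.
\end{lemma}
\begin{proof}
The geodesics through $J$ for the invariant K\"ahler metric are $J_s=e^{sA}Je^{-sA}$, where $A$ is an element of the Lie algebra of $\Sp(H_\R)$ which is symmetric for $\langle-,-\rangle_J$. Diagonalizing $A$ we get
\[
\|t\|_{J_s}^2=\|e^{-sA}\cdot t\|_J^2=\sum_i c_ie^{a_is}\qquad\text{with }c_i\geq0,\ a_i\in\R
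\]
This function of $s$ and its logarithm are convex. On a K\"ahler manifold the Levi form at $v$ is a positive multiple of the sum of the values of the Riemannian Hessian at $v$ and at $iv$. So smooth convex functions are psh.
\end{proof}

Given a sublattice $W\subseteq H$ with basis $w_1,\dots,w_k$, set $\ell_J(W)=\log\|w_1\wedge\dots\wedge w_k\|_J$. This is the logarithm of its covolume, and $\ell_J(0)=\ell_J(H)=0$. We write $W^\perp$ for the orthogonal of $W$ with respect to $Q$.

\begin{lemma}\label{covolume}
Let $W,W'\subseteq H$ be primitive sublattices and $W''$ the saturation of $W+W'$. Then
\[
\ell_J(W^\perp)=\ell_J(W)\qquad\text{and}\qquad\ell_J(W\cap W')+\ell_J(W'')\leq\ell_J(W)+\ell_J(W')
\]
\end{lemma}
\begin{proof}
Give $H/W$ the quotient metric, so that its covolume is $e^{-\ell_J(W)}$. The dual of $H$ for $\langle-,-\rangle_J$ is $JH$, and so the dual of $H/W$ is $JW^\perp$. Since $J$ is an isometry we obtain the equality.

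The bijection $W/(W\cap W')\arr(W+W')/W'$ does not increase the quotient norms, so it does not increase the covolume. This is the inequality with $W+W'$ in place of $W''$, and saturating can only lower the covolume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count} for $A_g$]
Let $T\geq2$ and set $p(k)=-Tk(2g-k)$. For $1\leq k\leq g$ define
\[
u_k(J)=\min\{\ell_J(W)-p(k)\mid W\subseteq H\text{ primitive of rank }k\}
\]
A primitive sublattice is determined by its Pl\"ucker vector in $\bigwedge^kH$. Hence, locally on $\Sieg$, only finitely many $W$ have $\ell_J(W)$ below a given bound. So $u_k$ is continuous, and it descends to $A_g$. For $T$ large all $u_k$ exceed $1$ on a given compact set, which is (b).

Condition (a) is Mahler's criterion. Indeed, if $u_1(J)\geq0$ then $H$ has covolume $1$ and no nonzero vector shorter than $e^{p(1)}$. It thus has a basis whose Gram matrix lies in a fixed compact set of positive definite matrices. The matrix of $Q$ in this basis is integral and bounded, because $|Q(x,y)|\leq\|x\|_J\|y\|_J$, so it belongs to a finite list. Two bases giving the same matrix differ by an element of $\Sp(H)$, and $J$ is determined by $Q$ and the Gram matrix. Hence $K$ is compact.

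We come to (c). Let $J$ lie over $K$. By the equality in \ref{covolume} and the symmetry $p(2g-k)=p(k)$, we have $\ell_J(W)\geq p(\rk W)$ for primitive sublattices of \emph{all} ranks. Suppose that $u_k(J)\leq1$ and that the minimum is attained at $W$. Let $W'\neq W$ be primitive of rank $k$. Then $W\cap W'$ and $W+W'$ have ranks $k-a$ and $k+a$ for some $a\geq1$, and \ref{covolume} gives
\[
\ell_J(W)+\ell_J(W')\geq p(k-a)+p(k+a)=2p(k)+2Ta^2
\]
Therefore $\ell_J(W')-p(k)\geq2T-1\geq3$. So $W$ is the only sublattice attaining the minimum. By local finiteness, in a neighborhood of $J$ the function $u_k$ equals $J'\mapsto\ell_{J'}(W)-p(k)$, which is smooth and psh by \ref{convex}.
\end{proof}

\subsection{Curves.}
A principally polarized abelian variety is the product of a uniquely determined set of indecomposable principally polarized abelian subvarieties \cite[Corollary 3.23]{CG}. For $1\leq k\leq g$ let $A_g^{\leq k}\subseteq A_g$ be the locus with at most $k$ indecomposable factors.

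\begin{prop}\label{products}
The locus $A_g^{\leq k}$ is open and has $2g-k$ walls.
\end{prop}
\begin{proof}
We argue by descending induction, starting from $A_g^{\leq g}=A_g$. Let $2\leq k\leq g$. Call $k$-splitting an unordered decomposition $H=H_1\oplus\dots\oplus H_k$ into nonzero sublattices which are pairwise orthogonal for $Q$. With it we associate the projectors $\pi_1,\dots,\pi_k\in\End(H)$ and the function
\begin{equation}\label{splitting function}
J\longmapsto\sum_{a=1}^k\|\pi_a\|_J^2-2g
\end{equation}
which is smooth and psh by \ref{convex}.

In an orthonormal basis adapted to its image, a projector has matrix $\left(\begin{smallmatrix}I&B\\0&0\end{smallmatrix}\right)$. Its squared norm is thus at least its rank, with equality exactly when it is an orthogonal projector. So (\ref{splitting function}) is non negative, and it vanishes exactly when the $H_a$ are pairwise orthogonal for $\langle-,-\rangle_J$. As they are orthogonal for $Q$, this means that $J$ preserves each $H_a\otimes\R$. In other words the splitting comes from a decomposition of the polarized abelian variety as a product.

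Let $\varphi_k$ be the minimum of (\ref{splitting function}) over all $k$-splittings. The projectors are integral, so locally on $\Sieg$ only finitely many splittings give a value below a given bound. Hence $\varphi_k$ is continuous and descends to $A_g$, and $A_g^{\leq k-1}=\{\varphi_k>0\}$.

A zero of $\varphi_k$ in $A_g^{\leq k}$ has exactly $k$ indecomposable factors. By uniqueness of the decomposition only one $k$-splitting attains the minimum there. So $\varphi_k$ is smooth and psh near that point, and we conclude by applying \ref{removal} to $A_g^{\leq k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count} for $M_g$ and $M_{g,r}$]
The Jacobian of a smooth curve is indecomposable, and the Torelli map $M_g\arr A_g^{\leq1}$ is proper. Indeed, if the Jacobian of a curve has good reduction, then the stable limit of the curve is of compact type and its Jacobian is the product of those of its components. A singular stable curve of compact type has at least two components of positive genus. By \ref{products} and \ref{proper}, $M_g$ has $2g-1$ walls.

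Given two points $x,y$ of a curve $C$, let $\delta(x,y)$ be the minimum, over all paths from $y$ to $x$, of the squared norm of the functional $\omega\mapsto\int_y^x\omega$ on $\Hl^0(C,\omega_C)$, with respect to the $L^2$ metric. It is a continuous function of $(C,x,y)$, and by Abel's theorem it vanishes only for $x=y$. Near the diagonal the minimum is attained by a short path. There, up to a constant factor,
\[
\delta=\bar z^{\,t}(\Imm\tau)^{-1}z=\sup_{w\in\C^g}\bigl(2\Ree(\bar w^{\,t}z)-\bar w^{\,t}(\Imm\tau)w\bigr)
\]
where $\tau$ is a local period matrix and $z\in\C^g$ is the vector of integrals of the normalized differentials along that path. Both are holomorphic in $(C,x,y)$. So near the diagonal $\delta$ is smooth and, being a supremum of pluriharmonic functions, psh.

Let $F_1$ be the $r$-th fiber power of the universal curve over $M_g$. It has $2g-1$ walls by \ref{proper}. Let $F_k\subseteq F_1$ be the open set where at least $k$ of the points $x_1,\dots,x_r$ are distinct, so that $F_r=M_{g,r}$. For $k<r$ consider on $F_k$ the function
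\[
\min_{\sim}\ \sum_{i\sim j}\delta(x_i,x_j)
\]
where $\sim$ runs over the equivalence relations on $\{1,\dots,r\}$ with $k$ classes. Its zero locus is $F_k-F_{k+1}$. At each zero only one relation attains the minimum, so the function is smooth and psh nearby. Applying \ref{removal} $r-1$ times, we find that $M_{g,r}$ has $2g-2+r$ walls.
\end{proof}

\section{Zero loci and their homotopy groups.}\label{sec:homotopy}

This section shows that each wall costs at most one degree in the Lefschetz theorem.

\begin{theorem}\label{lefschetz}
Let $M$ be a complex manifold with $q$ walls, $X$ a quasi-projective scheme and $\rho\colon X\arr M$ a proper holomorphic map. Let $Y$ be the zero locus of a section $s$ of a vector bundle of rank $e$ on $X$ with a positive metric. If $X-Y$ is smooth of pure dimension $m$, then $Y\arr X$ is $(m-q-e)$-connected.
\end{theorem}
\begin{proof}
Set $k=m-q-e$ and let $\alpha\colon(D^i,S^{i-1})\arr(X,Y)$ be a continuous map with $0\leq i\leq k$. We have to deform $\alpha$ into $Y$, keeping it fixed on $S^{i-1}$.

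We first choose a compact domain. Apply \ref{walls} to $C=\rho(\alpha(D^i))$. Let $U_j$ be an open neighborhood of $K\cap\{u_j\leq1\}$ on which $u_j$ is smooth and psh, and put $w_j=u_j\circ\rho$. By Sard's theorem there is $t\in(0,1)^q$ such that, for every non empty $I\subseteq\{1,\dots,q\}$, the point $(t_j)_{j\in I}$ is a regular value of $(w_j)_{j\in I}$ on the manifold $\bigcap_{j\in I}\rho^{-1}(U_j)-Y$. The set
\[
N=\{x\in X\mid w_j(x)\geq t_j\text{ for all }j\}
\]
is compact, since $\rho$ is proper, and it contains the image of $\alpha$. If $x\in N$ and $w_j(x)=t_j$ then $\rho(x)\in U_j$. Hence $N-Y$ is a domain with corners in $X-Y$, defined near each of its points by at most $q$ psh functions $w_j-t_j$.

Next we choose the Morse function. Let $f=\log\|s\|^2$ on $X-Y$, and notice that $N\cap\{f\geq b\}$ is compact for all $b$. Since the pair $(X,Y)$ can be triangulated, $Y$ is a strong deformation retract of an open neighborhood $V$. Choose $a\in\R$ such that every point of $N-Y$ with $f\leq a+1$ lies in $V$. Take $f'$ as in \ref{morse} with $|f'-f|<1$. By \ref{levi} and compactness we can assume that the Levi form of $f'$ has at least $m-e+1$ negative eigenvalues on $N\cap\{f\geq a-1\}$.

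Let $x$ be an essential critical point of $f'$ with $f'(x)>a$, and set $I=\{j\mid w_j(x)=t_j\}$. By definition there are $\mu_j>0$ such that
\[
\Lambda=f'-\sum_{j\in I}\mu_jw_j
\]
has vanishing differential at $x$ as a function on $X-Y$. The $w_j$ are psh near $x$ and the $\mu_j$ are positive, so the Levi form of $\Lambda$ also has at least $m-e+1$ negative eigenvalues. The face through $x$ has real codimension $|I|\leq q$, and on it $\Lambda$ and $f'$ differ by a constant. By \ref{index} the index of $x$ is at least
\[
m-e+1-q=k+1
\]

Set $N_a=(N\cap Y)\cup\{x\in N-Y\mid f'(x)\leq a\}$. It is contained in $V$ and it is a neighborhood of $N\cap Y$ in $N$. The homotopy equivalence in \ref{morse} is relative to $N_a-Y$, so it extends over $N\cap Y$. Thus, up to homotopy relative to $N_a$, the space $N$ is obtained from $N_a$ by attaching cells of dimension at least $k+1$. Consequently $\alpha$ can be deformed into $N_a$ relative to $S^{i-1}$, and the retraction of $V$ then deforms it into $Y$.
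\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By \ref{base change} we may replace $\stX$ by a finite \'etale cover. So we can assume that $\stX$ is a quasi-projective scheme, that the bundle has a positive metric, and that the given morphism lifts to a proper morphism to $A_g$, $M_g$ or $M_{g,r}$. Now combine \ref{count} and \ref{lefschetz}.
\end{proof}

\begin{remark}\label{divisors are ample}
For $g\geq3$ every nonzero effective divisor $\stD$ on $\stM_g$ is ample. Indeed $\Pic\stM_g$ is freely generated by the ample sheaf $\lambda$ \cite{Harer,AC}, so $\mathcal O(\stD)\simeq\lambda^k$. Any two points of the moduli space lie on a connected complete curve, cut out by hypersurfaces in the Satake compactification (see \cite[Theorem 2.33]{HM}). Hence some irreducible complete curve meets $\stD$ without being contained in it, and $k>0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}, (\ref{main homotopy})]
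By \ref{divisors are ample} an intersection of $e$ nonzero effective divisors is the zero locus of a section of a positive vector bundle of rank $e$. Apply Theorem \ref{general} with $m=3g-3$ and $q=2g-1$. Teichm\"uller space is the universal cover of $\stM_g$ and it is contractible, so the preimage of $\stY$ in it is the homotopy fiber of $\stY\arr\stM_g$.
\end{proof}

\begin{remark}\label{sharpness}
The locus $H_g\subseteq M_g$ of hyperelliptic curves is closed, smooth and affine of dimension $2g-1$. So $X=H_g\times\PP^N$ is proper over $\stM_g$ and the pull-back of $\mathcal O(1)$ is ample on it. If $S\subseteq\PP^N$ is a smooth cubic hypersurface, the inclusion $H_g\times S\arr X$ is not $N$-connected, and $N=\dim X-2g+1$. Hence $q=2g-1$ cannot be lowered in Theorem \ref{general}.

Looijenga's conjecture (see \cite{HaLo}) predicts that the moduli space of genus $g$ curves is a union of $g-1$ affine open subsets, and this is known for $g\leq5$ \cite{FP}. Their complements are then $g-1$ divisors with empty intersection, so the number $g-2-e$ in Theorem \ref{main} cannot be replaced by $g-1-e$.
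\end{remark}

We close the section with three classical divisors.

\begin{cor}
Let $g\geq3$.
\begin{enumerate}
\item The zero set of an even theta constant in Teichm\"uller space is $(g-4)$-connected.
\item Let $\mathcal W\subseteq\stM_{g,1}$ be the divisor of Weierstrass points. Then $\mathcal W\arr\stM_{g,1}$ is $(g-2)$-connected. In particular, for $g\geq4$, $\pi_1(\mathcal W)$ is the pointed mapping class group.
\item The zero set in $\Sieg$ of a Siegel modular form of positive weight and any level is $(g(g-1)/2-2)$-connected.
\end{enumerate}
\end{cor}
\begin{proof}
In (1) and (3) a power of the given function is a section of a positive power of $\lambda$ on a finite \'etale cover of $\stM_g$, respectively $\stA_g$. We apply Theorem \ref{general} to this cover and use that its universal cover is contractible.

For (2) we must check that the divisor of the Wronskian is positive. Its class is $\frac{g(g+1)}2\psi-\lambda$, where $\psi$ is the class of the relative dualizing sheaf. The map $(C,x)\mapsto\mathcal O((2g-2)x)\otimes\omega_C^{-1}$ to the universal Jacobian pulls back twice the symmetric rigidified theta class to $\theta=4g(g-1)\psi-12\lambda$. The canonical metric gives $\theta$ a semipositive curvature form, which is positive along the fibers of $\stM_{g,1}\arr\stM_g$. Since $\lambda$ is positive on the base and
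\[
\frac{g(g+1)}2\psi-\lambda=\frac{g+1}{8(g-1)}\,\theta+\frac{g+5}{2(g-1)}\,\lambda
\]
the Wronskian is a section of a positive invertible sheaf. Apply Theorem \ref{general} with $m=3g-2$ and $q=2g-1$.
\end{proof}

\section{Uniform cyclic covers and Picard groups.}\label{sec:picard}

In this last section $g,n,d,h$ are as in Theorem \ref{main}. We begin by comparing $\stB_{h,g,n}$ with a moduli space of pointed curves.

\begin{lemma}\label{cover of B}
There is a finite \'etale cover $B\arr\stB_{h,g,n}$ such that $B$ is a scheme, finite and \'etale over $M_{g,nd}$, compatibly with the maps to $\stM_g$. In particular $\stB_{h,g,n}$ is smooth over $\stM_g$, of dimension $3g-3+nd$, and $B\arr M_g$ is a topological fiber bundle.
\end{lemma}
\begin{proof}
By \cite[Sections 3 and 4]{PTT}, an object of $\stB_{h,g,n}$ consists of a genus $g$ curve $C$, a divisor $R\subseteq C$ which is \'etale of degree $nd$ over the base, and an $n$-th root of $\mathcal O(R)$. For $d=0$ one requires the root to have order exactly $n$, an open and closed condition. The stack of $n$-th roots of a given invertible sheaf is a $\mu_n$-gerbe over a finite \'etale cover of the base. So the map $\stB_{h,g,n}\arr[\stM_{g,nd}/S_{nd}]$ is proper and \'etale.

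Define $B$ by ordering the points of $R$ and adding level $3$ structures on both curves. An automorphism of the cover is determined by its action on the curve of genus $h\geq2$, and it is trivial if it preserves the level structure. Hence $B\arr M_{g,nd}$ is representable, proper and \'etale, that is finite and \'etale. Finally $M_{g,nd}\arr M_g$ is smooth, and it is the bundle of configuration spaces of the surface bundle $M_{g,1}\arr M_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (\ref{main picard})]
Since $e\leq g-5$, the map $\stY\arr\stM_g$ is $3$-connected by (\ref{main homotopy}). Let $\stX$ be one of $\stM_g$, $\stM_{g,1}$ and $\stB_{h,g,n}$. By \ref{base change} and \ref{cover of B} the closed immersion $\stX\times_{\stM_g}\stY\arr\stX$ is also $3$-connected. Its source is smooth over $\stY$, hence normal. By \ref{picard lemma} it induces an isomorphism on Picard groups. It remains to recall that $\Pic\stM_g$ is free on $\lambda$, and that $\Pic\stM_{g,1}$ is free on $\lambda$ and the relative dualizing sheaf \cite{AC}.
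\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (\ref{main cyclic})]
Let $f\colon\stX\arr\stM_g$ be given by $t^n=s$, where $s$ is a section of $\mathcal L^n$ with zero locus $\stD$. By \ref{divisors are ample} the sheaf $\mathcal L$ is ample, and so is $f^*\mathcal L$. The zero locus $\mathcal R$ of the section $t$ of $f^*\mathcal L$ maps isomorphically onto $\stD$. Its complement is \'etale over $\stM_g-\stD$, hence smooth of dimension $3g-3$.

By Theorem \ref{general} both $\mathcal R\arr\stX$ and $\mathcal R\simeq\stD\arr\stM_g$ are $(g-3)$-connected. So $f$ is an isomorphism on homotopy, homology and cohomology in degrees at most $g-4$. If the divisor of $s$ is reduced, then $\stX$ is a hypersurface in a smooth stack and is regular in codimension one, so it is normal. For $g\geq6$ we conclude by \ref{picard lemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (\ref{main B})]
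By \ref{base change} the connectivity can be checked on the scheme $B$ of \ref{cover of B}, which is proper over $\stM_{g,nd}$. Theorem \ref{general} applies with $m=3g-3+nd$ and $q=2g-2+nd$, and $m-q-e=g-1-e$. For $e\leq g-4$ this number is at least $3$, and the claim on Picard groups follows from \ref{picard lemma}.
\end{proof}

\end{document}
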